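\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\av}{av}

\title{Approximating Bipartite Matchings with Scalar Tropical Circuits and Input-Convex Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study how well tropical circuits with scalar multiplication gates can approximate the maximum weight of a perfect matching in $K_{n,n}$. Hertrich and Stargalla proved that exact computation takes $2^{\Omega(n)}$ gates and asked about approximation. We show that the optimal size for approximation factor $\alpha$ is $2^{\Theta(n/\alpha^2)}$ for all $1\le\alpha\le\sqrt{n/\log n}$. The lower bound allows arbitrary convex nondecreasing gates of in-degree two. We also show that input-convex maxout networks, whose input weights may be negative, need size $2^{\Omega(n^{1/15})}$ to approximate the same function on the unit cube within any constant factor, or within additive error $\eps n$ for a small constant $\eps$. Unrestricted ReLU networks do both with polynomial size.
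\end{abstract}

\section{Introduction}

\emph{Tropical circuits} compute with $\max$ and $+$ gates and are the standard model for pure dynamic programming~\cite{Juk23}. A basic hard function for them is the \emph{assignment function}
\[
f(x)=\max_{\pi\in S_n}\sum_{i=1}^n x_{i\pi(i)},
\]
the support function of the Birkhoff polytope. Jerrum and Snir~\cite{JS82} showed that it requires exponential size.

Hertrich and Stargalla~\cite{HS26} added gates that multiply by a positive constant. The resulting \emph{scalar tropical circuits} (STCs) simulate bias-free monotone maxout networks. Their first main theorem states that an STC $\Phi$ computing $f$ has $\size_+(\Phi)\in2^{\Omega(n)}$, where $\size_+$ counts the plus gates. They deduce an exponential lower bound for \emph{input-convex neural networks} (ICNNs)~\cite{AXK17}.

These results need $f$ to be computed exactly: the proof uses that row and column sums are constant on each summand of a Minkowski sum inside the Birkhoff polytope. Lower bounds for approximating STCs are posed as an open direction in~\cite[Section~1.3]{HS26}.

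\subsection{Our Contributions}
We settle this question for the assignment function, up to a constant factor in the exponent, and then turn to neural networks.

\paragraph{Tight Bounds on the Size of Approximating STCs.}
A function $g$ \emph{$\alpha$-approximates} $f$ if $f/\alpha\le g\le f$ on $[0,1]^{n\times n}$. For STCs, this is equivalent to the same guarantee on all nonnegative weights.

Our lower bound holds in a larger model. A \emph{monotone convex circuit} may use real constants and any convex nondecreasing function of at most two arguments as a gate. Its \emph{cost} is the number of binary gates other than $\max$. An STC $\Phi$ is such a circuit, of cost $\size_+(\Phi)$.

\begin{theorem}\label{thm:main}
Let $1\le\alpha\le\sqrt{n/\log n}$. Every monotone convex circuit that $\alpha$-approximates $f$ has cost $2^{\Omega(n/\alpha^2)}$. In particular, every STC $\Phi$ that does so has $\size_+(\Phi)\in2^{\Omega(n/\alpha^2)}$. Conversely, some tropical circuit of size $2^{O(n/\alpha^2)}$ $\alpha$-approximates $f$. The implied constants are absolute.
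\end{theorem}

Thus the bound $2^{\Omega(n)}$ of~\cite{HS26} holds for every constant approximation factor, and the best factor achievable in polynomial size is $\Theta(\sqrt{n/\log n})$.

For additive errors, note that the constant $n/2$ is within $n/2$ of $f$ on the unit cube. Any substantial improvement on this is exponentially expensive.

\begin{corollary}\label{cor:additive}
Fix $\delta\in(0,1/2)$. Every monotone convex circuit that is within $(1/2-\delta)n$ of $f$ on $[0,1]^{n\times n}$ has cost $2^{\Omega(n)}$.
\end{corollary}

\paragraph{Implications on Neural Networks.}
A network with $s$ neurons, nonnegative weights, arbitrary biases, and convex nondecreasing activations (such as ReLU, softplus, or rank-2 maxout) is a monotone convex circuit of cost $O(s^2+sn^2)$. Both lower bounds therefore apply to it, at any depth.

ICNNs may also have negative weights on their inputs. These can be eliminated if the network is monotone on the whole space~\cite[Proposition~3.2]{HL24}, but an approximation on a cube need not be monotone. We treat this case by a separate argument.

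\begin{theorem}\label{thm:icnn}
For every $\alpha\ge1$ there is an $\eps>0$ such that every rank-2 maxout ICNN whose function $g$ satisfies
\[
f(x)/\alpha-\eps n\le g(x)\le f(x)+\eps n\qquad\text{for all }x\in[0,1]^{n\times n}
\]
has size $2^{\Omega(n^{1/15})}$.
\end{theorem}

There is no assumption on the depth or on the magnitude of the weights. Unrestricted ReLU networks of size $O(n^6/\eta^2)$ can $(1+\eta)$-approximate $f$ by unrolling gradient descent (Proposition~\ref{prop:relu}). So ICNNs remain exponentially weaker than unrestricted networks on a bounded domain and at constant relative error, even for a function given by a small linear program.

\paragraph{Proof Techniques.}
We replace the decomposition lemma of~\cite{HS26} by a real-valued version of Razborov's approximation method~\cite{Raz85}. We compare the value of a gate on a scaled perfect matching with its values on graphs that have a small vertex cover. The comparison is recorded in a \emph{certificate}, an affine inequality supported on few edges of the matching. Subgradients carry certificates through the gates, but the support may double each time.

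If a certificate cannot be shortened, then linear programming duality shows that the endpoints of its edges form what we call a \emph{blocked} set. We prove that any monotone set function can be changed on few inputs so that it has few blocked sets. A random perfect matching then avoids all of them. For ICNNs, we first subtract an averaged gradient from every gate, and then run a similar argument with signed certificates.

\subsection{Further Related Work}
Jukna and Seiwert~\cite{JS20} proved approximation lower bounds for ordinary tropical circuits. Their bound for matchings in $k$-partite hypergraphs concerns the factor $2^k/9$ and says nothing about bipartite graphs. Hertrich and Loho~\cite{HL24} bound approximating ICNNs through extension complexity, which is at most $n^2$ for the Birkhoff polytope. For monotone Boolean circuits, matching lower bounds were proved in~\cite{Raz85,CGRSS25}; see~\cite[Theorem~2.3]{And26} for the statement of a gap version. Pudl\'ak~\cite{Pud97} extended the approximation method to circuits with monotone real gates.

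Several of our steps adapt known ideas. The closure operation follows Razborov and its probabilistic form in~\cite{CKR22}. Its error analysis compares two sampling densities, in the spirit of Clarkson and Shor~\cite{CS89} and of stable sample compression~\cite{BHMZ20}. Lemma~\ref{lem:distance} is a variant of Talagrand's control by several points~\cite{Tal95}. Counting sets by hiding them in a random set comes from work on sunflowers and selector processes~\cite{ALWZ21,PP24}. In Section~\ref{sec:icnn}, the cores resemble the structured rectangles of~\cite{GGKS20}, and the averaged gradient is a discrete Steiner point, as used for nested convex bodies in~\cite{BKLLS20}. The upper bound in Theorem~\ref{thm:main} is a routine use of color coding~\cite{AYZ95}.

\subsection{Outlook}
The constant in the exponent of our lower bound is small, and for $\alpha=1$ the constant in~\cite{HS26} is much better. We do not know whether Theorem~\ref{thm:icnn} holds with $2^{\Omega(n)}$, and we have not optimized the exponent $1/15$. We prove nothing about approximating directed spanning trees, the second problem treated in~\cite{HS26}.

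\section{Preliminaries}

\paragraph{Notation.}
Logarithms and entropies are binary, and $n$ is sufficiently large. Let $V$ and $E$ be the vertex and edge sets of $K_{n,n}$. A \emph{graph} is a subset of $E$, identified with its 0-1 matrix, and $\one$ is the all-ones matrix. For $W\subseteq V$, let $x^W$ be the graph of all edges with an endpoint in $W$. The function $f$ is monotone and positively homogeneous, and
\[
f(x+t\one)=f(x)+tn,\qquad f(x^W)\le|W|.
\]
Under the distribution $\mu_q$, a random set contains each element of $V$ independently with probability~$q$. We write $A+v$ for $A\cup\{v\}$. For $y\in\R^E$, the sets of positive and negative coordinates are $Y^+$ and $Y^-$.

\paragraph{Circuits and Networks.}
The input gates of a monotone convex circuit hold variables $x_e$ or real constants. Every other gate applies a convex, coordinatewise nondecreasing function $\R\to\R$ or $\R^2\to\R$ to its predecessors. We write $g_v$ for the function computed at gate $v$, and $g$ for the output.

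A neuron of a \emph{rank-2 maxout ICNN} computes the maximum of two expressions. Each is an arbitrary affine function of $x$ plus a nonnegative combination of earlier neurons. The size is the number of neurons. ReLU ICNNs are a special case.

\paragraph{Duality.}
We use the following fact to shorten certificates.

\begin{lemma}\label{lem:duality}
Let $y_0\in\R^E$ solve a finite system $\ip{y}{z^i}\le\beta_i$. Then there is a solution $y$ with $Y^+\subseteq Y_0^+$ and $Y^-\subseteq Y_0^-$ such that either $y=0$, or some probability distribution on the inequalities tight at $y$ satisfies $\Ex z^i_e\le0$ for all $e\in Y^+$ and $\Ex z^i_e\ge0$ for all $e\in Y^-$.
\end{lemma}
\begin{proof}
Minimize $\|y\|_1$ among the solutions with $Y^\pm\subseteq Y_0^\pm$. Suppose that $y\ne0$ and no such distribution exists. By the minimax theorem, there is a vector $w\ne0$, each of whose nonzero entries has the sign of the corresponding entry of $y$, with $\ip{w}{z^i}>0$ for all tight $i$. For small $t>0$, the vector $y-tw$ is then a solution of smaller norm.
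\end{proof}

\section{A General Lower Bound Strategy}

This section concerns monotone set functions $G:2^V\to\R$ on an arbitrary finite set $V$. Fix $q\in(0,1/2)$ and let $p=1-(1-2q)^2\le4q$. The union of two independent samples of $\mu_{2q}$ has distribution $\mu_p$.

\paragraph{Closed Functions.}
For an integer $a$ and $\delta\in(0,1)$, a monotone function $G$ is \emph{$(a,\delta)$-closed} if
\[
\Pr_{W\sim\mu_{2q}}[G(A\cup W)=G(A)]\ge\delta\qquad\text{whenever }|A|\le a.
\]
The error in the next lemma does not depend on $|V|$, which is needed for a tight exponent.

\begin{lemma}[Closure Lemma]\label{lem:closure}
For every monotone $G$ there is an $(a,\delta)$-closed $G^*\ge G$ with $\Pr_{W\sim\mu_p}[G^*(W)\ne G(W)]\le2^a\delta$.
\end{lemma}
\begin{proof}
Start with $G_1=G$. Given $G_i$, let $t_i(A)$ be the least $t$ with $\Pr_{W\sim\mu_{2q}}[G_i(A\cup W)\le t]\ge\delta$. Call $A$ \emph{violated} if $|A|\le a$ and $t_i(A)>G_i(A)$. If no set is violated, then $G_i$ is closed and we stop. Otherwise, choose a violated set $A_i$ maximizing $\tau_i:=t_i(A_i)$. Obtain $G_{i+1}$ by raising all values on
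\[
\mathcal E_i=\{W\supseteq A_i:G_i(W)<\tau_i\}
\]
to $\tau_i$. This preserves monotonicity and creates no new function values, so the process terminates.

We claim that $\tau_{i+1}\le\tau_i$. Step $i$ does not change the sublevel sets $\{G_i\le t\}$ with $t\ge\tau_i$. Hence $t_{i+1}(A)>\tau_i$ implies $t_i(A)=t_{i+1}(A)$. If such an $A$ were violated after step $i$, it would also have been violated before, contrary to the choice of $A_i$. It follows that no value is raised twice, so the families $\mathcal E_i$ are pairwise disjoint.

Let $h_i(r)=\Pr_{W\sim\mu_r}[G_i(A_i\cup W)<\tau_i]$, so that $\mu_r(\mathcal E_i)=r^{|A_i|}h_i(r)$. The definition of $\tau_i$ gives $h_i(2q)<\delta$. Monotonicity gives $h_i(p)\le h_i(2q)^2$. Therefore $\mu_p(\mathcal E_i)\le2^a\delta\,\mu_{2q}(\mathcal E_i)$, and we sum over $i$.
\end{proof}

For a nonempty family $\mathcal A\subseteq2^V$ that is closed under taking subsets, let $d_{\mathcal A}(W)$ be the least number of elements whose deletion from $W$ gives a member of $\mathcal A$.

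\begin{lemma}\label{lem:distance}
We have $\Ex_{W\sim\mu_q}2^{d_{\mathcal A}(W)}\le1/\mu_{2q}(\mathcal A)$, and hence $\Ex_{W\sim\mu_q}d_{\mathcal A}(W)\le\log(1/\mu_{2q}(\mathcal A))$.
\end{lemma}
\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. Fix $v\in V$. On the ground set $V\setminus\{v\}$, let $\mathcal A_0=\{W:W\in\mathcal A\}$ and $\mathcal A_1=\{W:W+v\in\mathcal A\}$. Denote their $\mu_{2q}$-measures by $\beta$ and $t\beta$, where $t\in[0,1]$. For $W\not\ni v$,
\[
d_{\mathcal A}(W)=d_{\mathcal A_0}(W),\qquad d_{\mathcal A}(W+v)\le\min\{d_{\mathcal A_1}(W),\,1+d_{\mathcal A_0}(W)\},
\]
where $d_\emptyset=\infty$. By induction and the inequality $\min\{1/t,2\}\le3-2t$,
\[
\Ex\,2^{d_{\mathcal A}}\le\frac{1-q+q\min\{1/t,2\}}{\beta}\le\frac{1+2q(1-t)}{\beta}\le\frac1{\beta(1-2q(1-t))}=\frac1{\mu_{2q}(\mathcal A)}.
\]
The second claim is Jensen's inequality.
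\end{proof}

\paragraph{Blocked Sets.}
Let $\up(A)=\{v\in V:G(A+v)>G(A)\}$, and fix $c\in(0,1)$. A set $U\subseteq V$ is \emph{blocked} for $G$ if there is a random subset $A\subseteq U$ with $\Pr[u\in\up(A)]\ge1-c$ for every $u\in U$.

\begin{lemma}[Counting Lemma]\label{lem:count}
If $G$ is $(a,\delta)$-closed and $k\le a$, then the number of blocked sets of size $k$ is at most $q^{-k}(8^k\delta^{-2})^{1/(1-c)}$.
\end{lemma}
\begin{proof}
Order $V$, and let $U=\{u_1<\dots<u_k\}$ be a uniformly random blocked $k$-set. Given $U$, draw $A$ as in the definition and put $T=U\cap\up(A)$. Independently, draw $W\sim\mu_q$, and put $Z=U\cup W$.

Given $U$, the distribution of $Z$ is $\mu_q$ conditioned on containing $U$. Its Kullback--Leibler divergence from $\mu_q$ is $k\log(1/q)$, so $I(U;Z)\le k\log(1/q)$. It remains to prove
\begin{equation}\label{eq:entropy}
H(U\mid Z)\le3k+2\log(1/\delta)+c\,H(U\mid Z).
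\end{equation}
We do so by describing a random guess for $U$ that depends only on $Z$.

\emph{Guessing $T$.} Choose a uniformly random subset $Z'\subseteq Z$, and then a uniformly random subset of $\up(Z')\cap Z$.

To analyze this guess, let $D'\subseteq W$ be a smallest set with $G(A\cup(W\setminus D'))=G(A)$. It is disjoint from $A$. Closedness and Lemma~\ref{lem:distance} give $\Ex|D'|\le\log(1/\delta)$. The set $D=D'\cup(U\setminus A)$ satisfies
\[
A\subseteq Z\setminus D,\qquad G(Z\setminus D)=G(A),\qquad|A|+|D|\le k+|D'|.
\]
With probability $2^{-|A|-|D|}$ we have $A\subseteq Z'\subseteq Z\setminus D$. Then $G(A)=G(Z')=G(Z\setminus D)$, and monotonicity implies $T\subseteq\up(Z')\cap Z\subseteq D$. So the guess equals $T$ with probability at least $4^{-k-|D'|}$.

\emph{Guessing the rest.} Choose a uniformly random set of positions in $\{1,\dots,k\}$, and put the guessed elements there in increasing order. Give up if the sizes differ. Fill the other positions from left to right. At position $i$, sample from the conditional distribution of $u_i$ given $Z$ and the entries in the earlier positions, and give up if this is undefined.

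Let $s_i=-\log\Pr[u_i\mid Z,u_1,\dots,u_{i-1}]\ge0$. For every outcome of $(U,A,W)$, the probability $Q_Z(U)$ that the guess equals $U$ satisfies
\[
-\log Q_Z(U)\le3k+2|D'|+\sum_{i:\,u_i\notin T}s_i.
\]
By Gibbs' inequality, the left side has expectation at least $H(U\mid Z)$. Each $s_i$ is a function of $(U,W)$, and $\Pr[u_i\notin T\mid U,W]\le c$. So the last sum has expectation at most $c\sum_i\Ex s_i=c\,H(U\mid Z)$. This proves~\eqref{eq:entropy}.
\end{proof}

\section{Tight Bounds for the Birkhoff Polytope}

\paragraph{Certificates.}
Fix $c\in(0,1)$. Let $G:2^V\to\R$, let $M$ be a perfect matching, and let $\gamma\in\R$. A \emph{certificate} for $(G,M,\gamma)$ is a vector $y\in\R^E_{\ge0}$ with $\supp(y)\subseteq M$ such that
\begin{equation}\label{eq:cert}
G(W)\ge\gamma+\ip{y}{x^W-cM}\qquad\text{for all }W\subseteq V.
\end{equation}
Its \emph{length} is $|\supp(y)|$. Put $C_0=64\cdot2^{22/(1-c)}$, and let $q$ and $p$ be as in the previous section.

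\begin{lemma}\label{lem:short}
Let $m\ge1$ be an integer with $C_0m\le q^2n$. For every monotone $G$ there is a monotone $G^*\ge G$ with the following properties.
\begin{enumerate}
\item[(i)] $\Pr_{W\sim\mu_p}[G^*(W)\ne G(W)]\le16^{-m}$.
\item[(ii)] For all but a $16^{-m}$ fraction of the perfect matchings $M$, and for all $\gamma$: if $(G,M,\gamma)$ has a certificate of length at most $2m$, then $(G^*,M,\gamma)$ has one of length less than $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:closure} with $a=4m$ and $\delta=2^{-8m}$. This gives (i).

Let $m\le j\le2m$. By Lemma~\ref{lem:count}, at most $q^{-2j}2^{22j/(1-c)}$ sets of size $2j$ are blocked for $G^*$. A fixed set of size $2j$ is a union of edges of a uniformly random $M$ with probability at most $1/\binom nj\le(2m/n)^j$. Hence the probability that this happens for some blocked set with $m\le j\le2m$ is at most
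\[
\sum_{j\ge m}\left(\frac{2m\cdot2^{22/(1-c)}}{q^2n}\right)^j\le\sum_{j\ge m}32^{-j}\le16^{-m}.
\]

Fix an $M$ for which it does not happen. The given certificate is also valid for $G^*$. Apply Lemma~\ref{lem:duality} to it, obtaining a certificate $y$ with support $Y$, and suppose that $m\le|Y|\le2m$. There is then a random $W$ that is always tight in~\eqref{eq:cert} for $G^*$ and covers each edge of $Y$ with probability at most $c$.

Let $U$ be the set of endpoints of $Y$, and let $A=W\cap U$. If $u$ is an endpoint of an edge of $Y$ that $W$ does not cover, then
\[
G^*(A+u)\ge\gamma+\ip{y}{x^{A+u}-cM}>\gamma+\ip{y}{x^W-cM}=G^*(W)\ge G^*(A).
\]
So each $u\in U$ lies in $\up(A)$ with probability at least $1-c$. Thus $U$ is blocked, contrary to the choice of~$M$.
\end{proof}

\begin{proposition}\label{prop:compare}
For every $c\in(0,1)$ there is a constant $C$ with the following property. If $g$ is computed by a monotone convex circuit of cost at most $S$, where $S\ge2$, then there are a perfect matching $M$ and a set $W\subseteq V$ with
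\[
g(cM)\le g(x^W)\qquad\text{and}\qquad|W|\le C\sqrt{n\log S}.
\]
\end{proposition}
\begin{proof}
Let $m$ be the least power of two with $16^m\ge16S$, so $m=O(\log S)$. Put $q=\sqrt{C_0m/n}$. We find $W$ with $|W|\le16qn$. If $q\ge1/2$, then $W=V$ works because $g$ is monotone. Assume $q<1/2$.

We define monotone set functions $G_v$ in topological order. At an input gate, $G_v(W)=g_v(x^W)$. At any other gate, apply its operation to the functions of its predecessors. If the gate counts towards the cost, replace the result $G$ by the function $G^*$ of Lemma~\ref{lem:short}. After the output gate, apply that lemma successively with $m/2,m/4,\dots,1$ in place of $m$, and call the result $\widehat G$.

On either side of Lemma~\ref{lem:short}, the exceptional probabilities sum to at most $S16^{-m}+1/15<1/4$. By Markov's inequality, $W\sim\mu_p$ has size at most $16qn$ with probability at least $1/2$. So we can fix such a $W$ with $\widehat G(W)=g(x^W)$, and a matching $M$ that is never exceptional.

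We claim that each $(G_v,M,g_v(cM))$ has a certificate of length less than $m$. Note that $m\ge2$. For an input $x_e$ with $e\in M$, take the unit vector of $e$. For every other input, take $y=0$. Now let $v$ apply $\varphi$ to the gates $v_1,v_2$, which have certificates $y_1,y_2$. Let $(\lambda_1,\lambda_2)$ be a subgradient of $\varphi$ at $(g_{v_1}(cM),g_{v_2}(cM))$. It is nonnegative, and
\[
\varphi(G_{v_1},G_{v_2})\ge g_v(cM)+\sum_{i=1,2}\lambda_i\bigl(G_{v_i}-g_{v_i}(cM)\bigr).
\]
Hence $\lambda_1y_1+\lambda_2y_2$ is a certificate for $\varphi(G_{v_1},G_{v_2})$. At a $\max$ gate we can choose a subgradient with one nonzero entry, so the length does not grow. Unary gates are handled in the same way. At all other gates, Lemma~\ref{lem:short}(ii) restores the length bound.

The final applications of the lemma reduce the length to zero. Thus $g(x^W)=\widehat G(W)\ge g(cM)$.
\end{proof}

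\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:compare} with $c=1/2$. Then
\[
\frac n{2\alpha}\le g(M/2)\le g(x^W)\le f(x^W)\le C\sqrt{n\log S},
\]
so $\log S\ge n/(2C\alpha)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:additive}]
With $c=1-\delta$ we get $n/2\le g(cM)\le g(x^W)\le|W|+(1/2-\delta)n$. Hence $\delta n\le C\sqrt{n\log S}$.
\end{proof}

The matching upper bound needs no scalar gates.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The assignment function of an $r\times r$ matrix has a tropical circuit of size $O(r2^r)$, by dynamic programming over subsets of columns~\cite{JS82}. This settles $\alpha<4$. Otherwise, put $b=\lfloor\alpha/4\rfloor$ and $r=\lceil4n/b^2\rceil$.

Give every vertex an independent uniform label in $\{1,\dots,b\}\times\{1,\dots,r\}$, whose first coordinate we call its \emph{block}. For each block $t$, form an $r\times r$ matrix. Its entry $(a,a')$ is the largest weight of an edge whose row has label $(t,a)$ and whose column has label $(t,a')$, or $0$ if there is none. Add up the assignment values of these $b$ matrices. This takes $O(n^2+br2^r)$ gates. The result is the weight of a matching, so it is at most $f(x)$ for $x\ge0$.

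Fix a perfect matching $M$. An edge $e\in M$ is \emph{captured} if its endpoints lie in the same block, and no other edge of $M$ inside this block shares its row label or its column label. This has probability at least $\frac1b\bigl(1-\frac{2n}{b^2r}\bigr)\ge\frac1{2b}$. The circuit outputs at least the total weight of the captured edges.

Take $N$ independent labelings. By Chernoff's bound, a given pair $(M,e)$ is captured by fewer than $N/(4b)$ of them with probability at most $\exp(-N/(16b))$. There are $n\cdot n!$ pairs, so for some $N=O(bn\log n)$ we can fix labelings for which this never happens. The maximum of the $N$ circuits is at least their average, which is at least $f(x)/(4b)\ge f(x)/\alpha$. The total size is $n^{O(1)}2^r=2^{O(n/\alpha^2)}$.
\end{proof}

\section{Lower Bounds for Input-Convex Neural Networks}\label{sec:icnn}

Throughout this section, $\eps\in(0,1)$ is a constant and $n$ is large in terms of $\eps$. We set
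\[
c=10^{-4},\quad\Lambda=n^{1/15},\quad\rho=\Lambda^{-5},\quad\theta=n^{-1/20},\quad\kappa=\frac{\eps^2}{4\Lambda^2},\quad b=\Lambda^3\log n,\quad k=\lceil\Lambda^6\log^2n\rceil.
\]
Then $1/n\le\rho\le\kappa$, and each of $b\rho$, $kb\rho^2$, and $k^2/n$ is at most $\theta$. We will repeatedly use that $\sum_{K\subseteq E}n^{-2|K|}\le3$.

\paragraph{Two Random Graphs.}
Draw $W\sim\mu_\eps$, and obtain $X$ by keeping each edge of $x^W$ independently with probability $\rho$. Independently, let $F$ contain each edge of $E$ with probability $1/n$. The graph $X$ has two properties.
\begin{enumerate}
\item[(X1)] $\Pr[K\subseteq X]\le\rho^{|K|}$ for all $K\subseteq E$.
\item[(X2)] Among any $k^2$ edges there are $k$ edges such that $X$ misses all of them with probability at most $\exp(-\eps\rho k)$.
\end{enumerate}
For (X2), choose $k$ edges in distinct rows or in distinct columns. Independently with probability $\eps\rho$, each of them has that endpoint in $W$ and is kept.

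\subsection{Circuits with Negated Inputs}

A \emph{literal circuit} has $\max$, plus, and positive scalar gates, and its inputs are real constants, variables $x_e$, and negated variables $-x_e$. Fix a constant $s\in(0,c]$ and put $x^\circ_e=\max\{sF_e,\kappa\}$. The \emph{pessimistic value} of a gate is its value when each input $x_e$ is replaced by $sF_e$ and each input $-x_e$ by $-x^\circ_e$.

\begin{proposition}\label{prop:literal}
For a literal circuit with at most $2^\Lambda$ gates, the output on $X$ is at least the pessimistic value of the output gate with probability $1-o(1)$.
\end{proposition}

We first need a substitute for Lemma~\ref{lem:closure} that does not assume monotonicity. Fix an integer $m$ with $1\le m\le\Lambda$. A family $\mathcal B$ of sets of one or two edges is \emph{light} if $\sum_{B\in\mathcal B}\rho^{|B|}\le\theta$. A set $K\subseteq E$ is \emph{thin} for a set $\mathcal X$ of graphs if some light family $\mathcal B$, with all members disjoint from $K$, satisfies
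\[
\Pr[X\in\mathcal X,\ K\subseteq X,\ X\text{ contains no member of }\mathcal B]\le\theta^mn^{-2|K|}.
\]
Otherwise, $K$ is a \emph{core} of $\mathcal X$.

\begin{lemma}\label{lem:cores}
For every $G:2^E\to\R\cup\{\infty\}$ there is a $G^*\ge G$ with $\Pr[G^*(X)\ne G(X)]\le6\theta^m$ and the following property. Whenever $G^*(x)<\infty$ and $A\subseteq x$, the sublevel set $\{G^*\le G^*(x)\}$ has a core $K$ with $A\subseteq K\subseteq x$ and $|K|\le81|A|+2(m-1)$.
\end{lemma}
\begin{proof}
We will mark some sets $K$, each at most once, and attach a light family $\mathcal B_K$ to each marked set. A \emph{chain} of length $r$ is a sequence $K_0,\dots,K_r$ such that, for all $j<r$, the set $K_j$ is marked and $K_{j+1}=K_j\cup B$ for some $B\in\mathcal B_{K_j}$. It is \emph{long} if $r=m+40|K_0|$.

Let $\tau_1>\tau_2>\cdots$ be the finite values of $G$, and let $\mathcal X$ initially contain all graphs. In round $i$, first remove from $\mathcal X$ the graphs with $G>\tau_i$. Then, as long as some unmarked $K$ is thin for $\mathcal X$, mark it, let $\mathcal B_K$ witness its thinness, and \emph{discard} from $\mathcal X$
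\begin{enumerate}
\item[(a)] all graphs that contain $K$ but no member of $\mathcal B_K$, and
\item[(b)] all graphs that contain the last set of a long chain.
\end{enumerate}
Let $\mathcal X_i$ be the set left after round $i$. Put $G^*(x)=\min\{\tau_i:x\in\mathcal X_i\}$, with $\min\emptyset=\infty$. Then $\{G^*\le\tau_i\}=\mathcal X_i$. Also $G^*\ge G$, with equality on all graphs that were never discarded.

The graphs discarded by (a) have total probability at most $\sum_K\theta^mn^{-2|K|}\le3\theta^m$. By (X1) and lightness, $X$ contains the last set of a long chain starting at a given $K_0$ with probability at most $\theta^{m+40|K_0|}=\theta^mn^{-2|K_0|}$. So (b) also contributes at most $3\theta^m$.

Finally, let $A\subseteq x\in\mathcal X_i$, and consider the marks at the end of round $i$. By (a), we can extend a chain from $A$ inside $x$ as long as its last set is marked. By (b), this stops after at most $m-1+40|A|$ steps, each adding at most two edges. The last set is unmarked, so it is a core of $\mathcal X_i$.
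\end{proof}

A \emph{signed certificate} for $(G,\gamma)$ is a vector $y\in\R^E$ with $Y^+\subseteq F$ such that
\[
G(x)\ge\gamma+\ip y{x-x^\circ}\qquad\text{for all graphs }x.
\]

\begin{lemma}\label{lem:signed}
Let $G,G^*$ be as in Lemma~\ref{lem:cores}. With probability at least $1-3\theta^m$ over $F$, the following holds for all $\gamma$. If $(G,\gamma)$ has a signed certificate with $|Y^+|\le240\Lambda$ and $|Y^-|\le b$, then $(G^*,\gamma)$ has one with $|Y^+|\le120(m-1)$ and $|Y^-|\le b/2$.
\end{lemma}
\begin{proof}
Consider a set $K$ with $|K|\le20000\Lambda$ that is a core of some sublevel set $\{G^*\le\tau\}$ with $\tau<\infty$. Let $\mathcal X_K$ be the smallest such sublevel set. Let $E_K$ consist of the edges $e\notin K$ for which some set $B_e$ of at most $b$ edges, disjoint from $K+e$, meets every graph in $\mathcal X_K$ that contains $K+e$.

We have $|E_K|<k^2$. Otherwise, choose $k$ edges of $E_K$ by (X2). The pairs $\{e,e'\}$ with $e$ among them and $e'\in B_e$ form a light family, because $kb\rho^2\le\theta$. A graph in $\mathcal X_K$ that contains $K$ but no such pair misses all $k$ edges. This has probability at most $\exp(-\eps\Lambda\log^2n)\le\theta^mn^{-2|K|}$, so $K$ would be thin for $\mathcal X_K$.

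Since $\Pr[|F\cap E_K|\ge j]\le(k^2/n)^j\le\theta^j$, with probability at least $1-3\theta^m$ all these sets $K$ satisfy
\begin{equation}\label{eq:generic}
|F\cap E_K|\le m-1+40|K|.
\end{equation}
Fix such an $F$. Apply Lemma~\ref{lem:duality} to the given certificate, viewed as one for $G^*$, and assume that the resulting $y$ is nonzero. We obtain a random tight graph that contains each edge of $Y^+$ with probability at most $c$, and each edge of $Y^-$ with probability at least $\kappa$.

Let $x$ be any tight graph, put $A=x\cap Y^+$, and take the core $K$ from Lemma~\ref{lem:cores}. Then $|K|\le20000\Lambda$. Put $B=Y^-\setminus K$, and consider a graph $x'\supseteq K$ that avoids $B$ and has $G^*(x')\le G^*(x)$. Tightness of $x$ gives $\ip y{x'}\le\ip yx$. But $x'\cap Y^+\supseteq x\cap Y^+$ and $x'\cap Y^-\subseteq x\cap Y^-$. Hence every such $x'$ agrees with $x$ on $Y^+\cup Y^-$. This has two consequences.

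First, such an $x'$ exists, since $K$ is a core and the singletons of $B$ form a light family. So $x\cap Y^-\subseteq K$. Averaging over the random tight graph gives $\kappa|Y^-|\le20000\Lambda$, and thus $|Y^-|\le b/2$.

Second, every $e\in Y^+\setminus A$ belongs to $E_K$, with $B_e=B$. Choose a tight $x$ with $|A|\le c|Y^+|$. By~\eqref{eq:generic},
\[
|Y^+|\le|A|+m-1+40|K|\le3241\,c\,|Y^+|+81(m-1),
\]
so $|Y^+|\le120(m-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:literal}]
Define functions $G_v$ on graphs by following the circuit, applying Lemma~\ref{lem:cores} with $m=\lfloor\Lambda\rfloor$ after every plus gate. Apply it once more with $m=1$ after the output, obtaining $\widehat G$. These functions do not depend on $F$. The exceptional events of the two lemmas have total probability at most $9(2^\Lambda\theta^{\lfloor\Lambda\rfloor}+\theta)=o(1)$. Outside them, $\widehat G(X)$ is the output of the circuit on $X$.

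Let $\gamma_v$ be the pessimistic value of $v$. By induction, $(G_v,\gamma_v)$ has a signed certificate with $|Y^+|\le120\Lambda$ and $|Y^-|\le b/2$. For an input $x_e$ with $e\in F$, take the unit vector of $e$. For an input $-x_e$, take minus the unit vector of $e$. For other inputs, take $0$. A scalar gate scales the certificate, and a $\max$ gate inherits one from a predecessor of larger pessimistic value. At a plus gate, add the certificates and use Lemma~\ref{lem:signed}.

The last application, with $m=1$, gives a certificate $y\le0$ for $\widehat G$ and the pessimistic output $\gamma$. It depends only on $F$, so $X$ meets $Y^-$ with probability at most $b\rho=o(1)$. If $X$ avoids $Y^-$, then $\widehat G(X)\ge\gamma-\ip y{x^\circ}\ge\gamma$.
\end{proof}

\subsection{From ICNNs to Literal Circuits}

An ICNN can be written as a literal circuit directly, but large negative weights would make its pessimistic value useless. We therefore first remove a linear function from every gate.

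\begin{proof}[Proof of Theorem~\ref{thm:icnn}]
Choose an integer $L$ with $1.05^L>32\alpha$, and put $\eps=c2^{-L}/(1000\alpha)$. Suppose that an ICNN of size at most $2^{\Lambda/10}$ satisfies the hypothesis. After replacing $g(x)$ by $2g((x+\eps\one)/2)$, we have
\begin{equation}\label{eq:approx}
f/\alpha-3\eps n\le g\le f+3\eps n\qquad\text{on }[-\eps,1]^E.
\end{equation}
Write $g$ as a circuit with at most $2^{\Lambda/4}$ gates, whose inputs are affine functions and whose other gates are $\max$, plus, and positive scalar gates.

\textbf{Centering.}
Let $\xi$ be uniform in $\{-1,1\}^E$, and define $\sigma(h)=\Ex[h(\eps\xi)\,\xi]/\eps$. For an affine function $h$, this is its gradient. For every $\max$ gate $v$ and each predecessor $u$, put $d_{uv}=\sigma(g_u)-\sigma(g_v)$.

Let $\mathcal R$ be the event that $|\ip{d_{uv}}\xi|>\sqrt\Lambda\,\|d_{uv}\|_2$ for some such pair. Hoeffding's inequality gives $\Pr[\mathcal R]\le4\cdot2^{\Lambda/4}\exp(-\Lambda/2)\le1/n$. Let $\beta=1+n$ on $\mathcal R$ and $\beta=1$ elsewhere, so that $\Ex\beta\le2$. Define
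\[
\av(h)=\Ex[\beta\,h(\eps\xi)]/\Ex\beta,\qquad\Delta_{uv}=\av(g_v)-\av(g_u)\ge0.
\]
Since $\mathcal R$ is invariant under $\xi\mapsto-\xi$, every affine $h$ has $\av(h)=h(0)$.

Fix a pair $u,v$ and omit the indices. The function $h=g_v-g_u$ is nonnegative, and $|\ip d\xi|\le\sqrt\Lambda\,\beta\,\|d\|_2$ always holds because $\|\xi\|_2=n$. From $\|d\|_2^2=-\Ex[h(\eps\xi)\ip d\xi]/\eps$ we get
\[
\|d\|_2\le2\sqrt\Lambda\,\Delta/\eps.
\]
Write $d=d'+d''$, where $d'$ keeps the entries of absolute value greater than $\Delta/\Lambda$. Then $\|d'\|_1\le\Delta/\kappa$ and $\|d''\|_\infty\le\Delta/\Lambda$.

\textbf{The literal circuit.}
We define new gate functions $\widetilde g_v$. Replace each affine input $h$ by the constant $3h(0)$, keep the plus and scalar gates, and replace each $\max$ gate $v$ by
\[
\widetilde g_v(x)=\max_u\bigl(\widetilde g_u(x)+\ip{d'_{uv}}x\bigr),
\]
where $u$ ranges over its two predecessors. In each linear form, positive coefficients use $x_e$ and negative ones use $-x_e$. This is a literal circuit with at most $2^\Lambda$ gates.

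\textbf{Typical inputs.}
Put $\bar X=X-\rho x^W$ and $\bar F=F-\one/n$. Both lie in $[-\eps,1]^E$. Given $W$, their entries are independent and centered, with variance at most $\rho$. With probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item For every pair $u,v$, both $|\ip{d''}{\bar X}|$ and $|\ip{d''}{\bar F}|$ are at most $\Delta$. Indeed, the variances are at most $\rho\|d\|_2^2=O(\Delta^2/\Lambda^4)$, so Bernstein's inequality bounds each failure probability by $2\exp(-\Lambda)$.
\item Both $|\ip{\sigma(g)}{\bar X}|$ and $|\ip{\sigma(g)}{\bar F}|$ are at most $\eps n$. Indeed, $|g(\eps\xi)|\le4\eps n$ by~\eqref{eq:approx}, so $\|\sigma(g)\|_2\le4n$ by Bessel's inequality, and Chebyshev's inequality applies.
\item We have $|W|\le3\eps n$ and $f(\bar F)=f(F)-1\ge n/8$. Indeed, by Chebyshev's inequality, $|W|=(2\eps+o(1))n$ and $F$ has $(\exp(-2)+o(1))n$ isolated edges.
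\item The conclusion of Proposition~\ref{prop:literal} holds for each $s\in\{c/2,c/4,\dots,c2^{-L}\}$.
\end{enumerate}
Fix such an outcome and one of these values of $s$. By item 1 and $\rho\le\kappa$,
\[
\ip{d'}X\le\ip d{\bar X}+2\Delta.
\]
Likewise, the pessimistic value of the linear form $\ip{d'}x$ is at least
\[
s\ip{d'}F-\kappa\|d'\|_1\ge\ip d{s\bar F}-3\Delta.
\]

\textbf{Comparison.}
In the original circuit, select at every $\max$ gate a predecessor that attains the maximum at $s\bar F$. This gives affine functions $\ell_v\le g_v$ with $\ell_v(s\bar F)=g_v(s\bar F)$. Let $\gamma_v$ be the pessimistic value of $\widetilde g_v$. We claim that
\begin{align*}
\widetilde g_v(X)&\le g_v(\bar X)-\ip{\sigma(g_v)}{\bar X}+2\av(g_v),\\
\gamma_v&\ge g_v(s\bar F)-\ip{\sigma(g_v)}{s\bar F}+5\ell_v(0)-3\av(g_v).
\end{align*}
At an affine input $h$, all four sides equal $3h(0)$. Plus and scalar gates preserve the inequalities by linearity. At a $\max$ gate, they follow from the two preceding estimates and the definitions of $d$ and $\Delta$. For the second inequality, use the selected predecessor.

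At the output, $\av(g)\le4\eps n$. Also $g(\bar X)\le6\eps n$, since $\bar X\le x^W$. Put $\psi(t)=g(t\bar F)$, and let $\ell$ be the affine function of the output gate. Items 2 and 4 now give $\psi(s)+5\ell(0)\le28\eps n$. Moreover, $\ell(0)=2\ell(s\bar F)-\ell(2s\bar F)\ge2\psi(s)-\psi(2s)$. Therefore
\[
5\psi(2s)\ge11\psi(s)-28\eps n.
\]
By~\eqref{eq:approx}, item 3, and the choice of $\eps$, we have $\psi(s)\ge sn/(16\alpha)\ge56\eps n$. Hence $\psi(2s)\ge2.1\,\psi(s)$. Applying this for all $L$ values of $s$ yields
\[
\psi(c)\ge1.05^L\,\frac{cn}{16\alpha}>2cn.
\]
But~\eqref{eq:approx} gives $\psi(c)\le cn+3\eps n\le2cn$, a contradiction.
\end{proof}

We close with the standard construction that turns our lower bounds into separations.

\begin{proposition}\label{prop:relu}
For every $\eta\in(0,1)$, some ReLU network of size $O(n^6/\eta^2)$ $(1+\eta)$-approximates $f$.
\end{proposition}
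\begin{proof}
Let $x\ge0$ be nonzero, and put $\delta=\eta\|x\|_\infty/n^2$. For $z=(u,v)\in\R^{2n}$, let $r_{ij}=\max\{0,x_{ij}-u_i-v_j\}$ and
\[
\Psi(z)=\sum_iu_i+\sum_jv_j+\frac1{2\delta}\sum_{i,j}r_{ij}^2,\qquad D(z)=\sum_iu_i+\sum_jv_j+\sum_{i,j}r_{ij}.
\]
Then $f(x)\le D(z)\le\Psi(z)+n^2\delta/2$. By duality for bipartite matching, some $z^*\in[0,\|x\|_\infty]^{2n}$ has $\Psi(z^*)=f(x)$.

The function $\Psi$ is convex with a $(2n/\delta)$-Lipschitz gradient. Gradient descent from $0$ with step size $\delta/(2n)$ therefore gives $\Psi(z_N)\le\Psi(z^*)+n\|z^*\|_2^2/(\delta N)$, by summing the one-step inequality~\cite[Lemma~2.3]{BT09}. For $N=\lceil4n^4/\eta^2\rceil$, we get $D(z_N)\le f(x)+\eta\|x\|_\infty\le(1+\eta)f(x)$.

A step replaces $u_i$ by $u_i-(\delta-\sum_jr_{ij})/(2n)$, and similarly for $v_j$. Each step takes $O(n^2)$ ReLU neurons, as does computing $\delta$. The network outputs $D(z_N)/(1+\eta)$, which is also correct for $x=0$.
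\end{proof}

\begin{thebibliography}{CGRSS25}
\small
\bibitem[ALWZ21]{ALWZ21} R. Alweiss, S. Lovett, K. Wu, and J. Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.} 194, 2021.
\bibitem[And26]{And26} B. Andrades. Circuit complexity of CLIQUE with a logarithmic negation budget. arXiv:2611.41792, 2026.
\bibitem[AXK17]{AXK17} B. Amos, L. Xu, and J. Z. Kolter. Input convex neural networks. \emph{ICML}, 2017.
\bibitem[AYZ95]{AYZ95} N. Alon, R. Yuster, and U. Zwick. Color-coding. \emph{J. ACM} 42, 1995.
\bibitem[BHMZ20]{BHMZ20} O. Bousquet, S. Hanneke, S. Moran, and N. Zhivotovskiy. Proper learning, Helly number, and an optimal SVM bound. \emph{COLT}, 2020.
\bibitem[BKLLS20]{BKLLS20} S. Bubeck, B. Klartag, Y. T. Lee, Y. Li, and M. Sellke. Chasing nested convex bodies nearly optimally. \emph{SODA}, 2020.
\bibitem[BT09]{BT09} A. Beck and M. Teboulle. A fast iterative shrinkage-thresholding algorithm for linear inverse problems. \emph{SIAM J. Imaging Sci.} 2, 2009.
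\bibitem[CGRSS25]{CGRSS25} B. Cavalar, M. G\"o\"os, A. Riazanov, A. Sofronova, and D. Sokolov. Monotone circuit complexity of matching. arXiv:2507.16105, 2025.
\bibitem[CKR22]{CKR22} B. Cavalar, M. Kumar, and B. Rossman. Monotone circuit lower bounds from robust sunflowers. \emph{Algorithmica} 84, 2022.
\bibitem[CS89]{CS89} K. Clarkson and P. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem[GGKS20]{GGKS20} A. Garg, M. G\"o\"os, P. Kamath, and D. Sokolov. Monotone circuit lower bounds from resolution. \emph{Theory Comput.} 16, 2020.
\bibitem[HL24]{HL24} C. Hertrich and G. Loho. Neural networks and (virtual) extended formulations. arXiv:2411.03006, 2024.
\bibitem[HS26]{HS26} C. Hertrich and M. Stargalla. Tropical circuits with scalar multiplication gates. arXiv:2607.11540, 2026. To appear in \emph{SODA} 2027.
\bibitem[JS82]{JS82} M. Jerrum and M. Snir. Some exact complexity results for straight-line computations over semirings. \emph{J. ACM} 29, 1982.
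\bibitem[JS20]{JS20} S. Jukna and H. Seiwert. Approximation limitations of pure dynamic programming. \emph{SIAM J. Comput.} 49, 2020.
\bibitem[Juk23]{Juk23} S. Jukna. \emph{Tropical Circuit Complexity: Limits of Pure Dynamic Programming}. Springer, 2023.
\bibitem[PP24]{PP24} J. Park and H. T. Pham. On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes. \emph{Ann. of Math.} 199, 2024.
\bibitem[Pud97]{Pud97} P. Pudl\'ak. Lower bounds for resolution and cutting plane proofs and monotone computations. \emph{J. Symbolic Logic} 62, 1997.
\bibitem[Raz85]{Raz85} A. A. Razborov. Lower bounds on monotone complexity of the logical permanent. \emph{Math. Notes} 37, 1985.
\bibitem[Tal95]{Tal95} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 1995.
\end{thebibliography}

\end{document}
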